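\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\cut}{Cut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\FP}{\mathrm{FP}}

\newenvironment{claimenv}{\list{}{\rightmargin0pt\leftmargin10pt\topsep0pt}\item[]}{\endlist}
\newenvironment{subproof}{\begin{claimenv}\begin{proof}}{\end{proof}\end{claimenv}}

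\title{On Volumes of Cut Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{cut polytope} of a graph is the convex hull of the incidence vectors of its cuts. We prove that computing its volume is $\sP$-hard, even for planar graphs. Avis, Devroye and Deza asked whether this volume can be found in polynomial time for all graphs with no $K_5$-minor. Our theorem shows that it cannot, unless $\FP=\sP$.

In the other direction, we compute the volume in polynomial time for $K_5$-minor-free graphs of bounded treewidth, which extends a recent theorem of Lee on series-parallel graphs. The two results determine the complexity of the problem on every minor-closed class that omits $K_5$: it is polynomial if the class omits some planar graph, and $\sP$-hard otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. For $S\subseteq V$, write $\delta(S)\in\{0,1\}^E$ for the incidence vector of the set of edges joining $S$ to $V\setminus S$.

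\begin{definition}
The \emph{cut polytope} of $G$ is
\[
\cut(G):=\conv\{\delta(S):S\subseteq V\}\subseteq\R^E .
\]
We write $\vol(G)$ for its Lebesgue volume.
\end{definition}

This polytope is full-dimensional and has integer vertices, so $|E|!\vol(G)$ is a positive integer. See \cite{DL} for its general theory. Volumes give a way to compare it with its relaxations \cite{ADD,Lee}. After normalization, $\vol(G)$ is also the degree of the cut ideal of Sturmfels and Sullivant \cite{SS}.

Computing the volume of an arbitrary polytope is $\sP$-hard, by Dyer and Frieze \cite{DF}. There is reason to hope for more when $G$ has no $K_5$-minor. In that case $\cut(G)$ has a simple linear description and a polynomial separation algorithm \cite{BM}, so its volume can be approximated efficiently \cite{DFK}. Avis, Devroye and Deza \cite{ADD} found exact formulas for some of these graphs, and raised the question of whether $\vol(G)$ is computable in polynomial time for all of them. Lee \cite{Lee} recently gave such an algorithm for series-parallel graphs, and singled out the $K_5$-minor-free case as open.

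We settle this question. Computing $\vol(G)$ is $\sP$-hard already for planar graphs (Theorem~\ref{hard}), and so is computing the degree of the cut ideal (Corollary~\ref{degree}). We know of no earlier hardness result for these invariants. On the other hand, $\vol(G)$ can be computed in polynomial time for $K_5$-minor-free graphs of any fixed treewidth (Theorem~\ref{easy}). Together these results give a dichotomy for minor-closed classes (Corollary~\ref{dichotomy}). Hardness is always meant under polynomial-time Turing reductions.

Both proofs start from an idea in the work of Goddyn, Huynh and Deshpande \cite{GHD} on Hilbert bases of cuts. When graphs are glued along an edge, each side can be summarized by the \emph{feasibility interval} of values that it allows on that edge, and paths serve as gadgets for adjusting this interval. Their concern is whether the intervals contain lattice points. Here we integrate their lengths, so that a path attached to an edge becomes a polynomial weight on that edge. We also use the intervals as the states of a dynamic program.

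The weights obtained in this way are log-concave, whereas our reduction needs weights with several peaks. We get around this by attaching about $2p$ paths to each edge and reading the volume modulo a prime $p$. The weight is then replaced by its image under the Cartier operator \cite{Cartier}, which is a quadratic polynomial that we can tune. The use of gadgets that depend on a prime, followed by Chinese remaindering, is due to Brightwell and Winkler \cite{BW}. Reduction by interpolation goes back to Valiant \cite{Valiant}.

\section{Previous Results}

We collect here the facts that are quoted in the proofs. A \emph{circuit} means the edge set of a cycle. The following description is due to Barahona and Mahjoub, building on work of Seymour \cite{Seymour}.

\begin{lemma}[\cite{BM}]\label{cycle}
Let $G$ have no $K_5$-minor, and let $x\in[0,1]^{E(G)}$. Then $x\in\cut(G)$ if and only if
\begin{equation}\label{cyc}
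\sum_{e\in F}(1-x_e)+\sum_{e\in C\setminus F}x_e\ \ge\ 1
\end{equation}
for every circuit $C$ and every $F\subseteq C$ of odd size.
\end{lemma}

The next definition is taken from \cite{GHD}, with the cut polytope in place of the cut cone.

\begin{definition}
Let $f\in E(G)$ and $x\in\R^{E(G)\setminus\{f\}}$. The \emph{feasibility interval} of $f$ is the set of all $\gamma$ for which $x$, extended by $x_f=\gamma$, lies in $\cut(G)$.
\end{definition}

Gluing along an edge has a well-known effect on the polytope.

\begin{lemma}\label{glue}
Suppose that $G=G_1\cup G_2$, where $G_1\cap G_2$ consists of one edge $f$ and its ends. Then $x\in\cut(G)$ if and only if the restriction of $x$ to $E(G_i)$ lies in $\cut(G_i)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Cuts restrict to cuts. For the converse, view the two restrictions as the means of two random cuts. Each contains $f$ with probability $x_f$, so we can couple them to agree on $f$. Two cuts that agree on $f$ combine to a cut of $G$.
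\end{proof}

A \emph{lattice polytope} in $\R^m$ is a full-dimensional polytope with vertices in $\Z^m$. It can be triangulated by simplices with vertices in $\Z^m$. On the standard simplex $\Delta:=\{x\ge0:\sum_i x_i\le1\}$ we have Dirichlet's formula
\begin{equation}\label{dirichlet}
\int_\Delta x^a\,dx=\frac{a_1!\cdots a_m!}{(|a|+m)!},\qquad |a|:=a_1+\dots+a_m .
\end{equation}
Changing variables in each simplex gives the first part of the next lemma. The second part is Ehrhart's theorem \cite{Ehrhart}.

\begin{lemma}\label{lattice}
Let $P$ be a lattice polytope in $\R^m$.
\begin{enumerate}
\item If $h\in\Z[x_1,\dots,x_m]$ has degree at most $d$, then $(d+m)!\int_P h\,dx$ is an integer.
\item The function $k\mapsto|kP\cap\Z^m|$ on the positive integers is a polynomial of degree $m$, whose leading coefficient is the volume of $P$.
\end{enumerate}
\end{lemma}

Xia, Zhang and Zhao \cite{XZZ} proved that counting the vertex covers of a $3$-regular planar bipartite graph is $\sP$-complete. Taking complements, and discarding any repeated edges, gives the form that we use.

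\begin{lemma}[\cite{XZZ}]\label{indep}
It is $\sP$-hard to count the independent sets of a simple planar bipartite graph of maximum degree at most three.
\end{lemma}

\section{Negative Results}

This section proves that $\vol(G)$ is hard to compute for planar $G$. For a real variable $x$, put
\[
t(x):=\min(x,1-x),\qquad y(x):=x(1-x),\qquad z(x):=(1-2x)^2=1-4y(x).
\]
We omit the argument when it is clear, and we abbreviate $y(x_e)$ to $y_e$.

To \emph{attach an $n$-path} to an edge $f$, where $n\ge2$, we keep $f$ and join its ends by a new path with $n$ edges. This operation preserves simplicity and planarity.

\begin{lemma}\label{paths}
Let $G'$ be obtained from $G$ by attaching an $n$-path to $f$, and let $h$ be a continuous function of the coordinates in $E(G)$.
\begin{enumerate}
\item We have $\int_{\cut(G')}h=\int_{\cut(G)}h\cdot w_n(x_f)$, where
\[
w_n(x):=1-\frac{2^{n-1}}{n!}\bigl(x^n+(1-x)^n\bigr).
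\]
In particular, $w_2=2y$, $w_3=\frac13(1+6y)$ and $w_4=\frac23(1+2y-y^2)$.
\item If $n=2$ and $e$ is one of the new edges, then for all $a,b\in\R$,
\[
\int_{\cut(G')}h\cdot(a+by_e)=\int_{\cut(G)}h\cdot\Bigl(2ay_f+\frac b3\,y_f(1+y_f)\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{glue}, it is enough to fix $x_f=x$ and integrate over the corresponding slice of the cut polytope of the new cycle.

By Lemma~\ref{cycle}, that polytope is the unit cube with the open $\ell_1$-balls of radius $1$ around its odd vertices removed. These balls are disjoint. There are $2^{n-1}$ odd vertices with $f$-coordinate $1$, and each removes a simplex of volume $x^n/n!$ from the slice. Each of the other $2^{n-1}$ removes a simplex of volume $(1-x)^n/n!$. This proves (1).

For (2), fix $x_e$ as well. The feasibility interval of the third edge of the triangle is
\[
\bigl[\,|x-x_e|,\ \min(x+x_e,\,2-x-x_e)\,\bigr],
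\]
and its length is $2\min(t(x),t(x_e))$. With $t=t(x)$, the integral over the slice is therefore
\[
4\int_0^{1/2}\min(t,s)\bigl(a+bs(1-s)\bigr)\,ds=2a(t-t^2)+\frac b3(t-2t^3+t^4).
\]
Finally, $t-t^2=y$ and $t-2t^3+t^4=y(1+y)$.
\end{proof}

We next describe what happens to an integral modulo a prime $p$. A rational number is \emph{$p$-integral} if its denominator is prime to $p$. Such a number has a well-defined residue in $\F_p$.

\begin{definition}
Let $\mathbf 1:=(1,\dots,1)$. The \emph{Cartier operator} $\Lambda$ is the linear map on $\Z[x_1,\dots,x_m]$, or on $\F_p[x_1,\dots,x_m]$, given by
\[
\Lambda(x^a):=\begin{cases}x^b&\text{if } a=pb+(p-1)\mathbf 1\text{ for some } b\in\Z_{\ge0}^m,\\ 0&\text{otherwise.}\end{cases}
\]
\end{definition}

On a product of polynomials in separate variables, $\Lambda$ acts factor by factor. The following properties are classical, and we include the short proof.

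\begin{lemma}\label{cartier}
Let $u,v\in\F_p[x_1,\dots,x_m]$, and let $\varphi$ be an affine bijection of $\F_p^m$. Then $\Lambda(u^pv)=u\Lambda(v)$ and $\Lambda(v\circ\varphi)=\Lambda(v)\circ\varphi$.
\end{lemma}

\begin{proof}
The first identity holds because $u^p=u(x_1^p,\dots,x_m^p)$.

Every polynomial is a sum of terms $u^px^c$ with $0\le c_i\le p-1$ for all $i$. By the first identity, it suffices to prove the second for $v=x^c$. Recall that $\sum_{\xi\in\F_p}\xi^i$ equals $-1$ if $i$ is a positive multiple of $p-1$, and equals $0$ otherwise. Hence, if $q$ has degree at most $m(p-1)$, then $\Lambda(q)$ is the constant $(-1)^m\sum_{\xi\in\F_p^m}q(\xi)$. This applies to both $x^c$ and $x^c\circ\varphi$. The two sums are equal, since $\varphi$ is a bijection.
\end{proof}

\begin{lemma}\label{congruence}
Let $P$ be a lattice polytope in $\R^m$, and let $h\in\Z[x_1,\dots,x_m]$ satisfy $\deg h+m<p^2$. Then $p^m\int_Ph$ and $\int_P\Lambda(h)$ are $p$-integral, and
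\[
p^m\int_P h\,dx\ \equiv\ \int_P\Lambda(h)\,dx\pmod p .
\]
\end{lemma}

\begin{proof}
We have $\deg\Lambda(h)+m\le(\deg h+m)/p<p$. By Lemma~\ref{lattice}(1), an integer polynomial of degree less than $p-m$ has a $p$-integral integral over any lattice polytope. The residue of that integral depends only on the polynomial modulo $p$.

Suppose first that $P=\Delta$ and $h=x^a$. Write $a=pb+c$ with $0\le c_i\le p-1$. For $n<p^2$, the exponent of $p$ in $n!$ is $\lfloor n/p\rfloor$. So the exponent of $p$ in \eqref{dirichlet} is $-\lfloor(|c|+m)/p\rfloor$. This is greater than $-m$ unless $c=(p-1)\mathbf 1$. When it is greater, both sides of the congruence vanish modulo $p$.

Now let $c=(p-1)\mathbf 1$, and put $n_i:=b_i+1$ and $n:=\sum_in_i$. Then $|a|+m=pn$, so $n<p$. By Wilson's theorem, $(pk)!=p^k\,k!\,u_k$ for an integer $u_k\equiv(-1)^k\pmod p$. Therefore
\[
p^m\int_\Delta x^a=p^m\,\frac{\prod_i(pn_i-1)!}{(pn)!}
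=\frac{\prod_i b_i!}{n!}\cdot\frac{\prod_iu_{n_i}}{u_n}
\equiv\frac{\prod_ib_i!}{(|b|+m)!}=\int_\Delta x^b .
\]
By linearity, the lemma holds for $P=\Delta$.

In general, by triangulating, we may assume that $P=\varphi(\Delta)$ for an integer affine map $\varphi$. Let $D$ be the absolute value of its determinant. Then
\[
p^m\int_Ph=D\,p^m\int_\Delta h\circ\varphi\equiv D\int_\Delta\Lambda(h\circ\varphi),
\qquad
\int_P\Lambda(h)=D\int_\Delta\Lambda(h)\circ\varphi .
\]
If $p$ divides $D$, both quantities vanish modulo $p$. If not, they are congruent by Lemma~\ref{cartier}.
\end{proof}

We apply this to products of the weights $w_2$, $w_3$ and $w_4$.

\begin{lemma}\label{tunable}
Let $p\ge7$ be prime and $0\le4j<p$. Define
\[
h_j(x):=y^{p-1}(1+6y)^{p-1}(1+2y-y^2)^j .
\]
There is $\kappa\in\{1,-1\}$, depending only on $p$ and computable in time polynomial in $p$, such that over $\F_p$,
\[
\Lambda(h_j)=1+\beta_jy,\qquad\text{where }\beta_j:=6\Bigl(1-\kappa\bigl(\tfrac{23}{36}\bigr)^j\Bigr).
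\]
\end{lemma}

\begin{proof}
Put $\theta:=23/36$. The polynomial $1+2y-y^2$ takes the value $1$ at $y=0$ and the value $\theta$ at $y=-1/6$. Hence, over $\F_p$,
\[
(1+2y-y^2)^j=(1+6y)-6\theta^jy+y(1+6y)\,q,
\]
where $q$ is zero or has degree at most $4j-4<p-1$ in $x$. In particular $\Lambda(q)=0$. We multiply by $y^{p-1}(1+6y)^{p-1}$ and apply Lemma~\ref{cartier} to obtain
\[
\Lambda(h_j)=(1+6y)\,\Lambda(y^{p-1})-6\theta^j\,y\,\Lambda\bigl((1+6y)^{p-1}\bigr).
\]
Both $y^{p-1}$ and $(1+6y)^{p-1}$ have degree $2p-2$ in $x$, so $\Lambda$ sends each of them to its coefficient of $x^{p-1}$. For $y^{p-1}=x^{p-1}(1-x)^{p-1}$ this coefficient is $1$.

Let $\kappa$ be the coefficient for $(1+6y)^{p-1}$, and let $\nu$ be the number of roots of $1+6x-6x^2$ in $\F_p$. The sum of $(1+6x-6x^2)^{p-1}$ over $x\in\F_p$ equals $-\nu$. Summing monomial by monomial shows that it also equals $-\kappa-1$. The discriminant $60$ is nonzero in $\F_p$, so $\nu\in\{0,2\}$ and $\kappa=\nu-1=\pm1$.
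\end{proof}

A \emph{volume oracle} returns $\vol(G)$ for any planar graph $G$. Our next lemma shows that it can also handle weights, and that these may change sign.

\begin{lemma}\label{weighted}
Fix a positive integer $s$ and a real number field $\K$. Given a planar graph $G$, a partition $E(G)=E_1\cup\dots\cup E_s$, and numbers $a_i,b_i\in\K$, we can compute
\begin{equation}\label{wvol}
\int_{\cut(G)}\ \prod_{i=1}^s\prod_{e\in E_i}(a_i+b_iy_e)\,dx
\end{equation}
exactly in polynomial time using a volume oracle.
\end{lemma}

\begin{proof}
Let $m:=|E(G)|\ge1$ and $P:=\cut(G)$. Define
\[
\Phi(X_1,\dots,X_s):=\int_P\prod_{i=1}^s\prod_{e\in E_i}(1+X_iy_e)\,dx=\sum_k\mu_k\,X_1^{k_1}\cdots X_s^{k_s}.
\]
Then \eqref{wvol} equals $\sum_k\mu_k\prod_ia_i^{|E_i|-k_i}b_i^{k_i}$. This sum has at most $(m+1)^s$ terms, so it is enough to find the $\mu_k$. By Lemma~\ref{lattice}(1), each $(3m)!\,\mu_k$ is an integer, and it lies between $0$ and $2^m(3m)!$.

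Call a prime $p$ \emph{good} if $p>6m$ and $p$ does not divide $23\prod_{j=1}^m(36^j-23^j)$.

\begin{claim}
For a good prime $p$, the residues of all the $\mu_k$ modulo $p$ can be found in time polynomial in $m$ and $p$.
\end{claim}

\begin{subproof}
Fix $j_1,\dots,j_s\in\{0,\dots,m\}$. To each edge of $E_i$, attach $p-1$ paths with two edges, $p-1$ paths with three edges, and $j_i$ paths with four edges. The resulting graph is planar. By Lemma~\ref{paths}(1), its volume is a known nonzero rational multiple of $\int_Ph$, where
\[
h:=\prod_{i=1}^s\prod_{e\in E_i}h_{j_i}(x_e).
\]
So one oracle call gives $\int_Ph$ exactly. We have $\deg h+m\le m(4p-4+4m)+m<5mp<p^2$. By Lemmas~\ref{congruence} and~\ref{tunable},
\[
p^m\int_Ph\equiv\Phi(\beta_{j_1},\dots,\beta_{j_s})\pmod p .
\]
Since $p$ is good, $\beta_0,\dots,\beta_m$ are distinct in $\F_p$. The polynomial $\Phi$ has degree at most $m$ in each variable. Its values on the grid $\{\beta_0,\dots,\beta_m\}^s$ therefore determine its coefficients modulo $p$, by interpolation.
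\end{subproof}

Only $O(m^2)$ primes fail to be good. By Chebyshev's estimates, there are $O(m\log m)$ good primes, each of size polynomial in $m$, whose product exceeds $2^m(3m)!$. The Chinese remainder theorem now recovers each $\mu_k$.
\end{proof}

We use this freedom to build weights that confine each coordinate to a few short intervals. Define
\[
S:=\{x\in[0,1]:0.27\le t(x)\le0.32\},\qquad L:=\{x\in[0,1]:t(x)\ge0.47\}.
\]
A value in $S$ is \emph{short}, and a value in $L$ is \emph{long}. In terms of $z$, the set $S$ is given by $0.1296\le z\le0.2116$, and $L$ by $z\le0.0036$. Let $r$ be the unique solution in $(0,1)$ of $7^7r=6^6(1-r)^7$, and put
\[
g(z):=\frac{(1-z)^6(z-r)}{r},\qquad \K:=\mathbb Q\bigl(r,\sqrt[3]{2}\bigr).
\]

\begin{lemma}\label{bump}
For each $\rho\in\K$ there are constants $c,\eta>0$ with the following property. For every even $N\ge2$, we can compute $a,b\in\K$ in time polynomial in $N$ such that $\omega(x):=(a+bz)\,g(z)^N$ satisfies
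\begin{enumerate}
\item $\int_S\omega\,dx=\rho$ and $\int_L\omega\,dx=1-\rho$,
\item $|\omega|\le cN$ on $[0,1]$, and
\item $|\omega|\le cN(1-\eta)^N$ on $[0,1]\setminus(S\cup L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g'(z)=(1-z)^5(1+6r-7z)/r$. So $g$ increases on $[0,z_1]$ and decreases on $[z_1,1]$, where $z_1:=(1+6r)/7$. Moreover,
\[
g(0)=-1,\qquad g(z_1)=\frac{6^6(1-r)^7}{7^7r}=1,\qquad g(1)=0.
\]
Thus $|g|\le1$ on $[0,1]$, with equality only at $0$ and $z_1$. Since $r<6^6/7^7<0.06$, we have $0.14<z_1<0.2$. The points $x$ at which $|g(z(x))|=1$ therefore lie in the interiors of $S$ and $L$. By compactness, there is $\eta>0$ such that $|g(z(x))|\le1-\eta$ outside $S\cup L$.

Let $m_S:=\int_Sg^N\,dx$ and $z_S:=m_S^{-1}\int_Szg^N\,dx$, and define $m_L$ and $z_L$ likewise. These numbers lie in $\K$ and are computable in polynomial time. The function $x\mapsto g(z(x))$ is Lipschitz, so each of $S$ and $L$ contains an interval of length $\Omega(1/N)$ on which $|g|\ge1-1/(2N)$. On these intervals $g^N\ge1/2$. As $N$ is even, it follows that $m_S$ and $m_L$ are $\Omega(1/N)$. Also $z_S,z_L\in[0,1]$ and $z_S-z_L>0.12$.

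Condition (1) is the linear system
\[
a+bz_S=\rho/m_S,\qquad a+bz_L=(1-\rho)/m_L .
\]
Its solution satisfies $|a|+|b|=O(N)$, which gives (2) and (3).
\end{proof}

Everything is now in place for the reduction.

\begin{theorem}\label{hard}
Computing $\vol(G)$ is $\sP$-hard for planar graphs $G$.
\end{theorem}

\begin{proof}
Let $H$ be a graph as in Lemma~\ref{indep}, drawn in the plane, and let $i(H)$ be its number of independent sets. We compute $i(H)$ using a volume oracle.

Build a graph $G$ by thickening the drawing. Replace each vertex $v$ of $H$ by a small triangle $T_v$, placed so that the edges at $v$ leave through different sides. We call these sides \emph{used}. Suppose that an edge $uv$ of $H$ runs from the side $\alpha\beta$ of $T_u$ to the side $\alpha'\beta'$ of $T_v$. Choose the names so that $\alpha$ and $\alpha'$ lie on the same side of it. Replace $uv$ by two \emph{rails} $\alpha\alpha'$ and $\beta\beta'$ and a \emph{diagonal} $\alpha\beta'$. This creates two more triangles, $T_{uv}:=\alpha\beta\beta'$ and $T_{vu}:=\alpha\alpha'\beta'$.

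The graph $G$ is simple and planar. Since $H$ is simple and triangle-free, the triangles just named are all the triangles of $G$. Let $\mathcal T$ be the set of them. They are linearly independent in $\F_2^{E(G)}$, because each $T_{uv}$ contains a rail that lies in no other triangle, and the $T_v$ are disjoint.

Put $\lambda:=-\sqrt[3]{2}$ and $\rho:=3\lambda/(2-\lambda)$, so that $-2<\rho<0$ and $\lambda=2\rho/(3+\rho)$. Define
\[
\rho_e:=\begin{cases}
\rho&\text{if $e$ is a used side,}\\
\lambda&\text{if $e$ is an unused side,}\\
-2&\text{if $e$ is a rail,}\\
-1/3&\text{if $e$ is a diagonal.}
\end{cases}
\]
Let $m:=|E(G)|$, and let $\omega_e$ be the weight given by Lemma~\ref{bump} for $\rho_e$ and $N$. As $\rho_e$ takes only four values, we may use the same absolute constants $c$ and $\eta$ for all edges. Choose an even $N=O(m^2)$ with $(cN)^m(1-\eta)^N<1/2$, and set
\[
J:=\int_{\cut(G)}\ \prod_{e\in E(G)}\omega_e(x_e)\,dx .
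\]

\begin{claim}
We can compute $J$ in polynomial time using a volume oracle.
\end{claim}

\begin{subproof}
Attach $6N$ paths with two edges to each edge $e$ of $G$, and give one edge of each path the weight $1$. On $5N$ of the paths, give the other edge the weight $2$. On the remaining $N$ paths, give it the weight $(10-2r-48y)/r$. By Lemma~\ref{paths}(2), a path of the first kind contributes the factor $4y=1-z$ to $e$. A path of the second kind contributes
\[
\frac{4y(1-r-4y)}{r}=\frac{(1-z)(z-r)}{r}.
\]
The product of these factors is $g(z)^N$. Give $e$ itself the remaining factor $a+bz=(a+b)-4by$ of $\omega_e$. Then $J$ is an integral of the form \eqref{wvol} for the enlarged planar graph, with $s=7$. Apply Lemma~\ref{weighted}.
\end{subproof}

Let $Z$ be the part of the integral $J$ over $\cut(G)\cap(S\cup L)^{E(G)}$. Outside $(S\cup L)^{E(G)}$, the integrand is at most $(cN)^m(1-\eta)^N$ in absolute value. Hence $|J-Z|<1/2$.

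\begin{claim}
Writing $E(\mathcal U)$ for the set of edges that lie in some triangle of $\mathcal U$, we have
\begin{equation}\label{expansion}
Z=\sum_{\mathcal U\subseteq\mathcal T}\Bigl(-\frac12\Bigr)^{|\mathcal U|}\prod_{e\in E(\mathcal U)}\rho_e .
\end{equation}
\end{claim}

\begin{subproof}
Let $x\in(S\cup L)^{E(G)}$. The term of $e$ in \eqref{cyc} is at least $t(x_e)$. Since $4(0.27)>1$ and $2(0.27)+0.47>1$, the inequality can fail only if $C$ is a triangle with three short edges. For such a triangle, let $F_0:=\{e\in C:x_e>1/2\}$. If $F=F_0$, the left side of \eqref{cyc} is at most $0.96$. If $F\ne F_0$, it is at least $0.68+2(0.27)>1$. By Lemma~\ref{cycle}, then, $x\in\cut(G)$ if and only if every triangle with three short edges has an even number of edges with $x_e>1/2$.

Fix the set $A$ of short edges, and let $\tau(A)$ be the number of triangles contained in $A$. Each $\omega_e$ is invariant under $x\mapsto1-x$, so all choices of the set $\{e:x_e>1/2\}$ carry the same weight. The triangles are linearly independent, so a fraction $2^{-\tau(A)}$ of these choices satisfies the parity conditions. By Lemma~\ref{bump}(1),
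\[
Z=\sum_{A\subseteq E(G)}2^{-\tau(A)}\prod_{e\in A}\rho_e\prod_{e\notin A}(1-\rho_e).
\]
Now substitute $2^{-\tau(A)}=\sum(-1/2)^{|\mathcal U|}$, where the sum is over all $\mathcal U\subseteq\mathcal T$ with $E(\mathcal U)\subseteq A$. Summing over $A$ first gives \eqref{expansion}.
\end{subproof}

It remains to evaluate \eqref{expansion}. Fix $U:=\{v:T_v\in\mathcal U\}$, and let $\sigma_v\in\{0,1\}$ indicate whether $v\in U$. For each edge $uv$ of $H$, we sum over whether $T_{uv}$ and $T_{vu}$ belong to $\mathcal U$. The factor $-1/2$ of each of these triangles cancels the factor $-2$ of its rail. Including the diagonal and the two used sides, the edge $uv$ contributes $M(\sigma_u,\sigma_v)$, where
\begin{align*}
M(\sigma,\sigma')&:=\sum_{i,j\in\{0,1\}}\rho^{\max(\sigma,i)}\Bigl(-\frac13\Bigr)^{\max(i,j)}\rho^{\max(\sigma',j)}\\
&\phantom{:}=\frac{4\rho^{\sigma+\sigma'}-(\rho^\sigma+\rho)(\rho^{\sigma'}+\rho)}{3}.
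\end{align*}
Put $M_0:=M(0,0)=(1-\rho)(3+\rho)/3$. Since $-2<\rho<0$, we have $M_0>1$. Furthermore,
\[
M(1,0)=M(0,1)=\frac{2\rho(1-\rho)}{3}=\lambda M_0,\qquad M(1,1)=0 .
\]
So only independent sets $U$ contribute. After $M_0^{|E(H)|}$ is factored out, each $v\in U$ receives a factor $-1/2$ from $T_v$, and a factor $\lambda$ from each of its three sides, used or not. Since $-\lambda^3/2=1$, we conclude that
\[
Z=M_0^{|E(H)|}\,i(H).
\]
Thus $i(H)$ is the integer nearest to $J/M_0^{|E(H)|}$. Arithmetic and comparisons in the fixed field $\K$ take polynomial time, so the theorem follows from Lemma~\ref{indep}.
\end{proof}

The degree of the cut ideal of $G$ is the volume of $\cut(G)$, normalized with respect to the lattice generated by the cuts \cite{SS}. This lattice consists of the integer vectors with an even sum on every circuit; see \cite[Section~2]{GHD}. If $G$ has $n$ vertices, $m$ edges and $k$ components, the degree is therefore $m!\vol(G)/2^{m-n+k}$. This gives the following consequence.

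\begin{corollary}\label{degree}
Computing the degree of the cut ideal of a planar graph is $\sP$-hard.
\end{corollary}

\section{Positive Results}

The reduction above needs graphs of large treewidth, as we now show. By Lemma~\ref{lattice}(2), it suffices to count the lattice points in the first few dilates of $\cut(G)$. We do this by recording, at each separator, the feasibility intervals of all pairs of its vertices.

\begin{definition}
Let $H$ be a graph, $k$ a positive integer, and $x\in\{0,\dots,k\}^{E(H)}$. Form $H^x$ by replacing each edge $e$ with an \emph{even} copy of length $x_e$ and an \emph{odd} copy of length $k-x_e$. The \emph{parity} of a walk is the parity of the number of its steps along odd copies. We call $x$ \emph{feasible} if every odd closed walk in $H^x$ has length at least $k$.
\end{definition}

The next lemma is the reformulation behind the separation algorithm of \cite{BM}.

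\begin{lemma}\label{walks}
If $G$ has no $K_5$-minor, then the points of $k\cut(G)\cap\Z^{E(G)}$ are exactly the feasible vectors.
\end{lemma}

\begin{proof}
An inequality \eqref{cyc} violated by $x/k$ gives an odd closed walk of length less than $k$. Conversely, take such a walk with as few steps as possible. It has no repeated vertex, since splitting it there would give an odd closed walk with fewer steps and no greater length. It does not consist of the two copies of one edge, since these have total length $k$. So it follows a circuit of $G$, and it gives a violated inequality \eqref{cyc}. Now apply Lemma~\ref{cycle}.
\end{proof}

\begin{definition}
Let $x$ be feasible for $H$, and let $X\subseteq V(H)$. For $u,v\in X$ and $i\in\{0,1\}$, let $d^i(u,v)$ be the minimum of $k$ and the lengths of all walks of parity $i$ from $u$ to $v$ in $H^x$. The array $d$ is the \emph{profile} of $x$ on $X$.
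\end{definition}

If a new edge $uv$ is added to $H$, the values on it that keep $x$ feasible are the integers in $[\,k-d^1(u,v),\ d^0(u,v)\,]$. So a profile is a table of feasibility intervals. Parity distances of this kind also underlie Lee's treatment of series-parallel graphs \cite{Lee}.

\begin{lemma}\label{profile}
Let $H_1$ and $H_2$ be edge-disjoint graphs with $V(H_1)\cap V(H_2)=X$. For $j=1,2$, let $x_j$ be feasible for $H_j$, with profile $d_j$ on $X$. From $d_1$ and $d_2$ alone, we can decide in polynomial time whether $(x_1,x_2)$ is feasible for $H_1\cup H_2$ and, if so, find its profile on $X$.
\end{lemma}

\begin{proof}
Let $H:=H_1\cup H_2$ and $x:=(x_1,x_2)$. Form a multigraph $R$ on $X$ with an edge $uv$ of parity $i$ and length $d^i_j(u,v)$, for all $u,v\in X$ and all $i$ and $j$.

A walk in $H^x$ with both ends in $X$ splits at the vertices of $X$ into walks that each lie in one side. It therefore gives a walk in $R$ with the same ends and parity, and no greater length. Conversely, a walk in $R$ of length less than $k$ uses only edges of length less than $k$. Each such edge is realized by a walk in one side, so the whole walk is realized in $H^x$.

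An odd closed walk in $H^x$ that avoids $X$ stays in one side, and so has length at least $k$. Hence $x$ is feasible if and only if $R$ has no odd closed walk of length less than $k$. In that case, the profile of $x$ consists of the parity distances in $R$, truncated at $k$. All of this is a shortest path computation on $X\times\{0,1\}$.
\end{proof}

\begin{theorem}\label{easy}
Fix $w$. For $K_5$-minor-free graphs $G$ of treewidth at most $w$, the Ehrhart polynomial and the volume of $\cut(G)$ can be computed in time $|V(G)|^{O(w^2)}$.
\end{theorem}

\begin{proof}
Let $m:=|E(G)|$. By Lemmas~\ref{lattice}(2) and~\ref{walks}, it is enough to count the feasible vectors for $k=1,\dots,m+1$.

A tree decomposition of width at most $w$ can be found in linear time \cite{Bodlaender}. Convert it to a nice decomposition in which each edge is introduced once \cite[Chapter~7]{Cygan}. This builds $G$ by polynomially many operations on pairs $(H,X)$, where $X\subseteq V(H)$ and $|X|\le w+1$. The initial pairs have $V(H)=X$ and at most one edge. The operations are as follows.
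\begin{itemize}
\item Add a new isolated vertex to $H$ and to $X$.
\item Remove a vertex from $X$, keeping it in $H$.
\item Form $(H_1\cup H_2,X)$ from $(H_1,X)$ and $(H_2,X)$, as in Lemma~\ref{profile}.
\end{itemize}

For each pair that occurs, we store the number of feasible vectors having each profile on $X$. There are at most $(k+1)^{2(w+1)^2}$ profiles, and each count is at most $(k+1)^m$. The tables of the initial pairs are found directly. The first operation extends each profile in a fixed way. The second restricts the profiles and adds up the counts that become identified.

For the third operation, note that a feasible vector restricts to a feasible vector on each side. We run through all pairs of profiles and apply Lemma~\ref{profile}. Whenever the union is feasible, we add the product of the two counts to the entry for its profile.

The sum of the entries in the last table is the number of feasible vectors for $G$.
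\end{proof}

Combining our two theorems, we obtain the dichotomy.

\begin{corollary}\label{dichotomy}
Let $\mathcal G$ be a minor-closed class of graphs with $K_5\notin\mathcal G$. If some planar graph is missing from $\mathcal G$, then $\vol(G)$ can be computed in polynomial time for $G\in\mathcal G$. Otherwise, computing it is $\sP$-hard.
\end{corollary}

\begin{proof}
Robertson and Seymour \cite{RS} proved that the graphs with no minor isomorphic to a given planar graph have bounded treewidth. So Theorem~\ref{easy} applies in the first case. In the second case, apply Theorem~\ref{hard}.
\end{proof}

\begin{remark}
Feasibility can be tested in polynomial time, so counting feasible vectors is in $\sP$. By Lemmas~\ref{lattice}(2) and~\ref{walks}, a $\sP$ oracle suffices to compute $\vol(G)$ for every $K_5$-minor-free graph. The hard cases of Corollary~\ref{dichotomy} are thus equivalent to $\sP$ under Turing reductions.
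\end{remark}

\section{Open Problems}

Theorem~\ref{hard} applies to every minor-closed class of unbounded treewidth, since such a class contains all planar graphs. The minor-closed classes that we leave undecided are those of bounded treewidth that contain $K_5$. For them, the inequalities \eqref{cyc} no longer describe the cut polytope.

\begin{problem}
Is $\vol(G)$ computable in polynomial time for all graphs of treewidth at most four?
\end{problem}

One may instead consider the relaxation defined by \eqref{cyc} and $0\le x\le1$. Lee \cite{Lee} asks about the volumes of such odd-cycle relaxations for graphs of bounded treewidth. The proof of Theorem~\ref{easy} still counts the lattice points in their dilates. However, their vertices may be fractional, and then Lemma~\ref{lattice}(2) does not apply.

\begin{problem}[Lee]
Can the volume of the odd-cycle relaxation be computed in polynomial time for graphs of bounded treewidth?
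\end{problem}

Lastly, the proof of Lemma~\ref{weighted} attaches many paths to each edge, and so creates vertices of large degree. We do not know whether this can be avoided.

\begin{problem}
Is it $\sP$-hard to compute $\vol(G)$ for cubic planar graphs?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ADD}
David Avis, Luc Devroye, and Antoine Deza.
\newblock On the volumes of the elliptope, metric polytope, and cut polytope.
\newblock arXiv:2604.16735, 2026.

\bibitem{BM}
Francisco Barahona and Ali~Ridha Mahjoub.
\newblock On the cut polytope.
\newblock {\em Math. Programming}, 36(2):157--173, 1986.

\bibitem{Bodlaender}
Hans~L. Bodlaender.
\newblock A linear-time algorithm for finding tree-decompositions of small treewidth.
\newblock {\em SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem{BW}
Graham Brightwell and Peter Winkler.
\newblock Counting linear extensions.
\newblock {\em Order}, 8(3):225--242, 1991.

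\bibitem{Cartier}
Pierre Cartier.
\newblock Une nouvelle op\'eration sur les formes diff\'erentielles.
\newblock {\em C. R. Acad. Sci. Paris}, 244:426--428, 1957.

\bibitem{Cygan}
Marek Cygan, Fedor~V. Fomin, {\L}ukasz Kowalik, Daniel Lokshtanov, D\'aniel Marx, Marcin Pilipczuk, Micha{\l} Pilipczuk, and Saket Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{DL}
Michel Deza and Monique Laurent.
\newblock {\em Geometry of Cuts and Metrics}.
\newblock Springer, 1997.

\bibitem{DF}
Martin Dyer and Alan Frieze.
\newblock On the complexity of computing the volume of a polyhedron.
\newblock {\em SIAM J. Comput.}, 17(5):967--974, 1988.

\bibitem{DFK}
Martin Dyer, Alan Frieze, and Ravi Kannan.
\newblock A random polynomial-time algorithm for approximating the volume of convex bodies.
\newblock {\em J. ACM}, 38(1):1--17, 1991.

\bibitem{Ehrhart}
Eug\`ene Ehrhart.
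\newblock Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions.
\newblock {\em C. R. Acad. Sci. Paris}, 254:616--618, 1962.

\bibitem{GHD}
Luis Goddyn, Tony Huynh, and Tanmay Deshpande.
\newblock On {H}ilbert bases of cuts.
\newblock arXiv:1409.5451, 2014.

\bibitem{Lee}
Jon Lee.
\newblock Exact volume computation for {B}oolean quadric polytopes of series-parallel graphs.
\newblock arXiv:2610.00734, 2026.

\bibitem{RS}
Neil Robertson and P.~D. Seymour.
\newblock Graph minors. {V}. {E}xcluding a planar graph.
\newblock {\em J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\bibitem{Seymour}
P.~D. Seymour.
\newblock Matroids and multicommodity flows.
\newblock {\em European J. Combin.}, 2(3):257--290, 1981.

\bibitem{SS}
Bernd Sturmfels and Seth Sullivant.
\newblock Toric geometry of cuts and splits.
\newblock {\em Michigan Math. J.}, 57:689--709, 2008.

\bibitem{Valiant}
Leslie~G. Valiant.
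\newblock The complexity of enumeration and reliability problems.
\newblock {\em SIAM J. Comput.}, 8(3):410--421, 1979.

\bibitem{XZZ}
Mingji Xia, Peng Zhang, and Wenbo Zhao.
\newblock Computational complexity of counting problems on 3-regular planar graphs.
\newblock {\em Theoret. Comput. Sci.}, 384(1):111--125, 2007.

\end{thebibliography}

\end{document}
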